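# A short proof that dense planar sets contain all large hypercube graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovač and Predojević proved that a planar set of positive upper Banach density contains all sufficiently large dilates of the $n$-dimensional hypercube graph. We give a short proof using Plancherel's identity, the Cauchy–Schwarz inequality and the classical bound $|J_0(r)|\le r^{-1/2}$. The same argument improves their quantitative theorem. For subsets of the unit square of measure $\delta$, it gives an interval of realized scales whose length is polynomial in $\delta$, where the previous bound was $\exp(-\delta^{-C(n)})$.

## 1. Introduction

Fix an integer $n\ge1$. A *cube of scale* $\lambda>0$ is a set of $2^n$ distinct points
$$x+r_1y_1+\dots+r_ny_n,\qquad (r_1,\dots,r_n)\in\{0,1\}^n,$$
where $x,y_1,\dots,y_n\in\mathbb R^2$ and $|y_1|=\dots=|y_n|=\lambda$. In [7] this is called an isometric copy of $\lambda\cdot\Gamma_n$. A scale $\lambda$ is *missing* for a set if the set contains no cube of scale $\lambda$.

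All squares below are axis-parallel, and $|A|$ denotes Lebesgue measure. The upper Banach density of a measurable set $A\subseteq\mathbb R^2$ is
$$\bar d(A)=\limsup_{R\to\infty}\ \sup_{x\in\mathbb R^2}\frac{|A\cap(x+[0,R]^2)|}{R^2}.$$

**Theorem 1** (Kovač–Predojević [7, Theorem 1]). *If $A\subseteq\mathbb R^2$ is measurable and $\bar d(A)>0$, then there is $\lambda_0=\lambda_0(A,n)$ such that $A$ contains a cube of every scale $\lambda\ge\lambda_0$.*

### Previous work

The case $n=1$ is due to Furstenberg, Katznelson and Weiss [5], Falconer and Marstrand [4], and Bourgain [1]. Bukh [2] showed that the density of a set avoiding $N$ widely separated distances is exponentially small in $N$. De Oliveira Filho and Vallentin [9, Section 5] gave a short linear programming proof of the bound $2^{-N}$, with a separation ratio depending on $N$.

For general $n$, Lyall and Magyar [8] embedded large dilates of the hypercube graph in dense subsets of $\mathbb R^{n+1}$. Kovač and Predojević reached the plane. They also proved [7, Theorem 2] that a subset of $[0,1]^2$ of measure at least $\delta\in(0,1/2]$ contains cubes of all scales in some interval of length at least $\exp(-\delta^{-C(n)})$.

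Their proof follows the scheme of Cook, Magyar and Pramanik [3], splitting a counting form into structured, error and uniform parts. The error part requires the heat equation, pointwise domination by superpositions of Gaussians, and an estimate for a singular Brascamp–Lieb form. Predojević's later work on two-set variants [10] uses the same scheme. I know of no other proof of Theorem 1 for $n\ge2$.

### What is new

We prove the following finite statement, from which both theorems of [7] follow at once. The proof needs no smoothing of the counting form, no three-part decomposition and no singular integrals.

**Theorem 2.** *Let $B$ be a measurable subset of a square of side $R$, with $|B|=\delta R^2>0$. Suppose that $\lambda_1,\dots,\lambda_N\in(0,R]$ are missing for $B$ and that $\lambda_{j+1}\ge16\lambda_j$ for $1\le j<N$. Then*
$$N\le 6^n\log(9/\delta).$$

**Corollary 3.** *If $A\subseteq[0,1]^2$ is measurable and $|A|\ge\delta>0$, then $A$ contains cubes of all scales in some interval $I\subseteq(0,1]$ of length at least $(\delta/9)^{4\cdot6^n}$.*

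For a square of area $\delta$, every scale above $\sqrt{2\delta}$ is missing. Hence, for fixed $n$, the order $\log(1/\delta)$ in Theorem 2 is optimal, and Corollary 3 is optimal up to the value of the exponent. We do not claim that the dependence on $n$ is optimal.

### The idea

We count cubes whose edge vectors are drawn independently from a probability measure $\nu$. This count is monotone in the Fourier transform of the distribution of each edge. Suppose that $\widehat\nu$ dominates the transform of a circle whose radius is a missing scale. Then mixing that circle into $\nu$ reduces the count by a fixed factor. Cauchy–Schwarz bounds the count from below, so this cannot happen many times.

Mixtures of a point mass and circles with geometric weights were used for $n=1$ in [9]. For $n\ge2$ such a mixture also counts configurations with unequal edge lengths, and these terms need not vanish. The new point is to control them by Fourier domination. The counting form, its expression as a quadratic form in each edge, and the treatment of coinciding vertices are as in [7]. The lower bound is the usual iterated Cauchy–Schwarz argument for cubes, familiar from [6].

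## 2. Two lemmas

From now on, *measure* means a Borel probability measure on $\mathbb R^2$ that is invariant under $y\mapsto-y$. Its Fourier transform $\widehat\mu(\xi)=\int e^{-iy\cdot\xi}\,d\mu(y)$ is real. For $t>0$, let $\sigma_t$ be the uniform measure on the circle $|y|=t$, and let $\sigma_0$ be the point mass at the origin.

Let $S$ be a bounded measurable set. Applying Plancherel's identity to $|S\cap(S-y)|$ and integrating in $y$ gives
$$\int|S\cap(S-y)|\,d\mu(y)=\frac1{(2\pi)^2}\int|\widehat{\mathbf 1_S}(\xi)|^2\,\widehat\mu(\xi)\,d\xi. \tag{1}$$

For a measurable set $B$, write
$$B(y_1,\dots,y_m)=\{x:\ x+r_1y_1+\dots+r_my_m\in B\text{ for all }r\in\{0,1\}^m\}\subseteq B.$$
For $m=0$ this is $B$ itself. If $B$ is bounded, put
$$Q(\mu)=Q_B(\mu)=\int|B(y_1,\dots,y_n)|\,d\mu(y_1)\cdots d\mu(y_n).$$
The integrand is continuous, because translation is continuous in $L^1$. Clearly $Q(\sigma_0)=|B|$.

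If two of the $2^n$ subset sums of $y_1,\dots,y_n$ coincide, then some $y_i$ is a combination of the others with coefficients in $\{-1,0,1\}$. For $t>0$ the measure $\sigma_t$ has no atoms, so by Fubini's theorem such tuples form a $\sigma_t^{\otimes n}$-null set. Therefore
$$Q(\sigma_t)=0\quad\text{whenever $t$ is missing for $B$.} \tag{2}$$

**Lemma 4.** *Let $B$ be a measurable subset of a square of side $R$, let $t>0$, and let $\nu$ be a measure with $|\widehat{\sigma_t}|\le\widehat\nu$. Put $V=(R+2t)^2$. Then*
$$Q\big(\tfrac23\nu+\tfrac13\sigma_t\big)\le(1-3^{-n})\,Q(\nu)+3^{-n}\,Q(\sigma_t) \tag{3}$$
*and*
$$Q(\nu)\ge V\,(|B|/V)^{2^n}. \tag{4}$$

*Proof.* Expanding the product measure writes the left side of (3) as a convex combination of the $2^n$ integrals
$$\int|B(y_1,\dots,y_n)|\,d\mu_1(y_1)\cdots d\mu_n(y_n),\qquad \mu_i\in\{\nu,\sigma_t\}.$$
If all variables except $y_i$ are fixed, then $B(y_1,\dots,y_n)=S\cap(S-y_i)$, where $S=B((y_j)_{j\ne i})$. So by (1), changing one $\mu_i$ from $\sigma_t$ to $\nu$ does not decrease the integral. Hence each of these integrals is at most $Q(\nu)$. The term in which every $\mu_i$ is $\sigma_t$ equals $Q(\sigma_t)$ and has weight $3^{-n}$. Keeping that term and bounding all the others by $Q(\nu)$ gives (3).

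For (4), let $S\subseteq B$ be measurable. The function $\mathbf 1_S*\sigma_t$ has integral $|S|$ and vanishes outside a square of area $V$. Since $\widehat\nu\ge|\widehat{\sigma_t}|\ge|\widehat{\sigma_t}|^2$, formula (1), Plancherel and Cauchy–Schwarz give
$$\int|S\cap(S-y)|\,d\nu(y)\ \ge\ \|\mathbf 1_S*\sigma_t\|_2^2\ \ge\ \frac{|S|^2}{V}.$$
Let $q_m=\int|B(y_1,\dots,y_m)|\,d\nu^{\otimes m}$. Taking $S=B(y_1,\dots,y_m)$, integrating, and using Cauchy–Schwarz again, we get
$$\frac{q_{m+1}}V\ \ge\ \frac1{V^2}\int|B(y_1,\dots,y_m)|^2\,d\nu^{\otimes m}\ \ge\ \Big(\frac{q_m}V\Big)^2.$$
Since $q_0=|B|$ and $q_n=Q(\nu)$, this proves (4). ∎

To iterate Lemma 4, we need its hypothesis to survive the mixing. Recall that $\widehat{\sigma_t}(\xi)=J(t|\xi|)$, where
$$J(r)=J_0(r)=\frac2\pi\int_0^{\pi/2}\cos(r\sin\theta)\,d\theta .$$
This formula shows that $J$ decreases on $[0,2]$. It also gives $J(r)\ge1-r^2/4$, since $\cos u\ge1-u^2/2$. We use in addition the classical bound
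$$|J(r)|\le r^{-1/2}\qquad(r>0); \tag{5}$$
see [11, Theorem 7.31.2], or the appendix for a proof. Define
$$k(r)=\begin{cases}J(r),&0\le r\le1,\\ \min\{J(1),\,r^{-1/2}\},&r>1.\end{cases}$$
For $t>0$, let $\mathcal P_t$ be the set of measures $\nu$ such that $\widehat\nu(\xi)\ge k(t|\xi|)$ for all $\xi$. Since $k$ is nonincreasing and $k\le1$,
$$\sigma_0\in\mathcal P_s\subseteq\mathcal P_t\qquad(0<s\le t). \tag{6}$$

**Lemma 5.** *If $\nu\in\mathcal P_t$, then $|\widehat{\sigma_t}|\le\widehat\nu$ and $\frac23\nu+\frac13\sigma_t\in\mathcal P_{16t}$.*

*Proof.* It suffices to show that, for all $r\ge0$,
$$|J(r)|\le k(r)\qquad\text{and}\qquad 2k(r)+J(r)\ge3k(16r).$$
Note that $J(1)\ge3/4$. On $[0,1]$ we have $|J|=k$. On $[1,2]$ we have $0\le J\le J(1)$, and on $[2,\infty)$ we have $|J|\le2^{-1/2}<J(1)$. Together with (5), this proves the first inequality.

For the second, if $r\le1$ then $2k(r)+J(r)=3k(r)\ge3k(16r)$. If $r>1$, then
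$$2k(r)+J(r)\ \ge\ k(r)\ \ge\ \tfrac34r^{-1/2}\ =\ 3(16r)^{-1/2}\ \ge\ 3k(16r).\qquad∎$$

## 3. Proofs of the main results

**Proof of Theorem 2.** By rescaling, assume $R=1$. Define
$$\nu_1=\sigma_0,\qquad \nu_{j+1}=\tfrac23\nu_j+\tfrac13\sigma_{\lambda_j}\quad(1\le j<N).$$
By (6), Lemma 5 and induction, $\nu_j\in\mathcal P_{\lambda_j}$ for every $j\le N$. In particular $|\widehat{\sigma_{\lambda_j}}|\le\widehat{\nu_j}$, so (2) and (3) give
$$Q(\nu_{j+1})\le(1-3^{-n})\,Q(\nu_j).$$
Also $\nu_N\in\mathcal P_1$, so (4) applies to $\nu_N$ with $t=1$ and $V=9$. Since $Q(\nu_1)=\delta$, we obtain
$$9\,(\delta/9)^{2^n}\ \le\ Q(\nu_N)\ \le\ (1-3^{-n})^{N-1}\delta\ \le\ e^{-(N-1)/3^n}\,\delta .$$
Taking logarithms gives $N\le1+3^n(2^n-1)\log(9/\delta)\le6^n\log(9/\delta)$. ∎

**Proof of Theorem 1.** Put $d=\bar d(A)$, and suppose that the missing scales of $A$ are unbounded. Choose $N>6^n\log(18/d)$ and missing scales $\lambda_1,\dots,\lambda_N$ with $\lambda_{j+1}\ge16\lambda_j$. There is a square $W$ of side $R\ge\lambda_N$ with $|A\cap W|\ge dR^2/2$. The set $B=A\cap W$ contradicts Theorem 2. ∎

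**Proof of Corollary 3.** Let $M=\lfloor6^n\log(9/\delta)\rfloor$, and consider the $M+1$ intervals
$$\big[\tfrac12\,32^{-j},\ 32^{-j}\big],\qquad 0\le j\le M.$$
Numbers in different intervals differ by a factor of at least $16$. By Theorem 2, one of the intervals contains no missing scale. Since $M\ge2$, its length is at least
$$\tfrac12\,32^{-M}\ \ge\ e^{-4M}\ \ge\ (\delta/9)^{4\cdot6^n}.\qquad∎$$

For $\delta\le1/2$ and $C=20\cdot6^n$, this length is at least $\delta^{C}\ge\exp(-\delta^{-C})$. Thus Corollary 3 contains [7, Theorem 2].

## 4. Two complements

Nothing in this section is needed for the results above.

**Unequal edges.** It is remarked in [7] that the theorems also hold for edge lengths $c_1\lambda,\dots,c_n\lambda$, with fixed $c_i>0$. Our proof covers this case too. Rescale $\lambda$ so that all $c_i\le1$, and use $B(c_1y_1,\dots,c_ny_n)$ in the definition of $Q$. When (1) is applied in the $i$th variable, $\widehat\mu(\xi)$ becomes $\widehat\mu(c_i\xi)$, which preserves all inequalities between Fourier transforms. In the proof of (4), $\mathbf 1_S*\sigma_t$ becomes $\mathbf 1_S*\sigma_{c_it}$, which vanishes outside the same square. Nothing else changes, so Theorem 2 and Corollary 3 hold with the same constants for all $c_1,\dots,c_n\in(0,1]$.

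**Many translates of one cube.** The two lemmas also show that, at every large scale, some cube occurs in $A$ almost as often as it would in a random set of the same density.

**Proposition 6.** *Let $A\subseteq\mathbb R^2$ be measurable with $\bar d(A)=d>0$, and let $\varepsilon>0$. For every sufficiently large $\lambda$ there are vectors $y_1,\dots,y_n$ of length $\lambda$, with distinct subset sums, such that*
$$\bar d\big(A(y_1,\dots,y_n)\big)>d^{2^n}-\varepsilon .$$

*Proof.* Choose squares $W_l$ with sides $R_l\to\infty$ such that the sets $B_l=A\cap W_l$ satisfy $|B_l|/R_l^2\to d$. Put
$$D(\mu)=\limsup_{l\to\infty}R_l^{-2}Q_{B_l}(\mu),\qquad a=\inf\{D(\nu):\ t>0,\ \nu\in\mathcal P_t\}.$$
Lemma 5 and (4) give $a\ge d^{2^n}$. Choose $t>0$ and $\nu\in\mathcal P_t$ with $D(\nu)\le a+3^{-n}\varepsilon$. For every $\lambda\ge t$ we have $\nu\in\mathcal P_\lambda$, so Lemma 5 and (3) give
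$$a\ \le\ D\big(\tfrac23\nu+\tfrac13\sigma_\lambda\big)\ \le\ (1-3^{-n})(a+3^{-n}\varepsilon)+3^{-n}D(\sigma_\lambda).$$
Hence $D(\sigma_\lambda)>a-\varepsilon$.

For $y=(y_1,\dots,y_n)$, let $h(y)=\limsup_l R_l^{-2}|B_l(y)|$. The functions $R_l^{-2}|B_l(y)|$ are bounded by $1$, so the reverse Fatou lemma gives $\int h\,d\sigma_\lambda^{\otimes n}>a-\varepsilon$. Thus $h>a-\varepsilon$ on a set of positive $\sigma_\lambda^{\otimes n}$-measure. That set contains a tuple $y$ of vectors of length $\lambda$ with distinct subset sums. Since $B_l(y)\subseteq A(y)\cap W_l$, we conclude that $\bar d(A(y))\ge h(y)>d^{2^n}-\varepsilon$. ∎

## Appendix: the classical bound (5)

For completeness, here is the standard contour argument. The substitution $z=\sin\theta$ gives
$$J(r)=\frac2\pi\operatorname{Re}\int_0^1\frac{e^{irz}}{\sqrt{1-z^2}}\,dz.$$
For $r>0$ the integrand is holomorphic in the half-strip $0<\operatorname{Re}z<1$, $\operatorname{Im}z>0$. It decays exponentially as $\operatorname{Im}z\to\infty$ and is $O(|z-1|^{-1/2})$ near $z=1$. By Cauchy's theorem, the integral is the difference of the integrals along the rays $z=is$ and $z=1+is$, $s>0$. The first of these is purely imaginary. On the second ray, $|1-z^2|=s\,|2+is|\ge2s$. Therefore
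$$|J(r)|\le\frac2\pi\int_0^\infty\frac{e^{-rs}}{\sqrt{2s}}\,ds=\sqrt{\frac2{\pi r}}\le r^{-1/2}.$$

## References

[1] J. Bourgain, *A Szemerédi type theorem for sets of positive density in $\mathbb R^k$*, Israel J. Math. 54 (1986), 307–316.

[2] B. Bukh, *Measurable sets with excluded distances*, Geom. Funct. Anal. 18 (2008), 668–697.

[3] B. Cook, Á. Magyar and M. Pramanik, *A Roth-type theorem for dense subsets of $\mathbb R^d$*, Bull. Lond. Math. Soc. 49 (2017), 676–689.

[4] K. J. Falconer and J. M. Marstrand, *Plane sets with positive density at infinity contain all large distances*, Bull. London Math. Soc. 18 (1986), 471–474.

[5] H. Furstenberg, Y. Katznelson and B. Weiss, *Ergodic theory and configurations in sets of positive density*, in Mathematics of Ramsey Theory, Algorithms Combin. 5, Springer, 1990, 184–198.

[6] W. T. Gowers, *A new proof of Szemerédi's theorem*, Geom. Funct. Anal. 11 (2001), 465–588.

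[7] V. Kovač and B. Predojević, *Large dilates of hypercube graphs in the plane*, Anal. Math. 50 (2024), 893–915; arXiv:2309.14791.

[8] N. Lyall and Á. Magyar, *Distance graphs and sets of positive upper density in $\mathbb R^d$*, Anal. PDE 13 (2020), 685–700.

[9] F. M. de Oliveira Filho and F. Vallentin, *Fourier analysis, linear programming, and densities of distance avoiding sets in $\mathbb R^n$*, J. Eur. Math. Soc. 12 (2010), 1417–1428; arXiv:0808.1822.

[10] B. Predojević, *Joint upper Banach density, VC dimensions and Euclidean point configurations*, arXiv:2510.17453.

[11] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.
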